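\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bs}{\mathbin{\natural}}

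\title[Complete reducibility]{Complete reducibility for mapping class group actions of non-semisimple modular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-degenerate ribbon finite tensor category over $\CC$ assigns an object to every surface with one boundary circle. The mapping class group acts projectively on this object, and so does the larger algebra of three-dimensional cobordisms. In this paper, we prove that every simple module over the cobordism algebra is completely reducible under the mapping class group. The category need not be semisimple, and no rigidity theorem is used. As an application, we show that Lyubashenko's representations for the small quantum groups of types $A$ and $C$ are completely reducible, in every genus and for all simple colors, when the boundary is colored by the Steinberg module.
\end{abstract}

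\maketitle

\section{Introduction}

A semisimple modular category gives rise to projective representations of mapping class groups. These need not be unitary, and Etingof and Varchenko asked whether they are always completely reducible. Godfard \cite{Go} proved that they are. His proof has two ingredients. Dehn twists act with finite order, so the representations extend to compact orbifolds, where Simpson's theory deforms them to semisimple ones. Ocneanu rigidity then shows that the deformation is trivial.

Lyubashenko \cite{Ly} constructed such representations from every ribbon finite tensor category $\cC$ whose coend $\FF=\int^{X}X^*\otimes X$ has a non-degenerate Hopf pairing. By a theorem of Shimizu \cite{Sh}, this condition is equivalent to the triviality of the M\"uger center. We call such a category \emph{modular}. If $\cC$ is not semisimple, both of Godfard's ingredients are missing: Dehn twists have Jordan blocks, and the proof of Ocneanu rigidity does not apply. Moreover, some of the representations are not completely reducible (Remark~\ref{rem:example}). Our purpose is to find out what remains of Godfard's theorem.

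Let $\Sigma$ be a surface of genus $g$ with one boundary circle and with marked points colored by simple objects $L_1,\dots,L_m$. We put
\[
X_\Sigma=L_1\otimes\dots\otimes L_m\otimes\FF^{\otimes g}.
\]
Every cobordism from $\Sigma$ to itself, containing a tangle colored by simple objects, acts on $X_\Sigma$ up to a scalar (see \S\ref{subsec:J}). Let $\cA(\Sigma)\subset\End_\cC(X_\Sigma)$ be the algebra spanned by these operators. Let $\cB(\Sigma)\subset\cA(\Sigma)$ be the subalgebra spanned by the mapping class group $\Gamma(\Sigma)$. We write $\rad$ for the Jacobson radical.

\begin{theorem}\label{thm:main}
For every modular category $\cC$ over $\CC$ and every $\Sigma$ as above,
\[
\rad\cB(\Sigma)\subset\rad\cA(\Sigma).
\]
Equivalently, every simple $\cA(\Sigma)$-module is a completely reducible projective representation of $\Gamma(\Sigma)$.
\end{theorem}

Thus an extension between representations of the mapping class group can be non-split only for a reason already visible to cobordisms. In particular, the state spaces obtained by the universal construction are completely reducible for every $\cC$ (Corollary~\ref{cor:universal}). For the standard non-semisimple examples, we obtain a statement about Lyubashenko's spaces themselves.

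\begin{theorem}\label{thm:quantum}
Let $\mathfrak g$ be $\mathfrak{sl}_n$ or $\mathfrak{sp}_{2n}$. Let $q$ be a root of unity of odd order $\ell$, where $\ell$ is larger than the Coxeter number, and prime to $n$ in the first case. Let $\St$ be the Steinberg module of $u_q(\mathfrak g)$. For every $g\ge0$ and all simple modules $L_1,\dots,L_m$, the projective representation of $\Gamma(\Sigma)$ on
\[
\Hom_{u_q(\mathfrak g)}(\St,\,L_1\otimes\dots\otimes L_m\otimes\FF^{\otimes g})
\]
is completely reducible.
\end{theorem}

These representations are in general not unitary, since Dehn twists act on them with Jordan blocks.

We expect that $\Hom_\cC(Q,X_\Sigma)$ is completely reducible for every modular category $\cC$ and every simple projective object $Q$. We do not prove this. Theorem~\ref{thm:main} reduces it to the semisimplicity of $\Hom_\cC(Q,X_\Sigma)$ over $\cA(\Sigma)$, which we verify only for the quantum groups above. For the same reason, Theorem~\ref{thm:main} does not contain the whole of \cite{Go} when $\cC$ is semisimple.

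The idea of applying non-abelian Hodge theory to conformal blocks comes from Godfard's work. The Hodge-theoretic results that we use are due to Mochizuki \cite{Mo1,Mo2}; see also Bakker, Brunebarbe and Tsimerman \cite{BBT}.

\subsection*{Organization of this paper}

In Section~\ref{sec:prelim}, we recall Lyubashenko's functor and the properties of monodromy filtrations of semisimple local systems.

In Section~\ref{sec:char}, we show that the trace of a cobordism is a linear combination of traces of mapping classes of larger surfaces (Theorem~\ref{thm:char}). Such traces depend only on semisimplifications. This is why Hodge theory can be applied although nothing is known beforehand about our representations.

In Section~\ref{sec:radical}, we prove Theorem~\ref{thm:main}. The surface $\Sigma\bs\dots\bs\Sigma$ appears at the boundary of a larger moduli space, where the weights are bounded independently of the number of summands. On the other hand, each tensor factor taken from $\rad\cB(\Sigma)$ lowers the weight. It follows that a high tensor power of an element of the radical is a commutator with logarithms of Dehn twists, and hence has trace zero against every tensor power of a cobordism.

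In Section~\ref{sec:quantum}, we deduce Theorem~\ref{thm:quantum} from quantum Schur--Weyl duality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Traces}

We follow \cite{EGNO} for finite tensor categories, and treat them as strict. Throughout, $\cC$ is a modular category over $\CC$ with braiding $\sigma$ and twist $\theta$. The right partial trace over $Y$ is denoted by $\ptr_Y$, so that $\ptr_Y(\sigma_{Y,Y})=\theta_Y$.

By \cite{Et}, there are integers $r\ge1$ and $d\ge0$ such that $(\theta^r-1)^{d+1}=0$. Let $\nu$ be the logarithm of the unipotent part of $\theta$. It is a natural endomorphism of the identity functor and a polynomial in $\theta$, and $\nu^{d+1}=0$.

For a projective object $P$ and $f\in\End_\cC(X)$, let $\Tr_P(f)$ be the trace of $f$ on the vector space $\Hom_\cC(P,X)$. We set
\[
\tau(f)=\sum_L\FPdim(L)\,\Tr_{P(L)}(f),
\]
where $L$ runs over the simple objects and $P(L)$ is the projective cover of $L$.

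\begin{lemma}\label{lem:tau}
We have $\tau(f\otimes f')=\tau(f)\tau(f')$. If $\tau(f^j)=0$ for all $j\ge1$, then $f$ is nilpotent.
\end{lemma}

\begin{proof}
A simple subobject of an eigenspace of $f$ is stable under $f$. By induction, $X$ has an $f$-stable composition series. If $f$ acts on its factors $K_i$ by the scalars $z_i$, then $\tau(f)=\sum_iz_i\FPdim(K_i)$. The first claim follows, since $\otimes$ is exact and $\FPdim$ is multiplicative. The second follows from the positivity of $\FPdim(K_i)$ and the Vandermonde determinant.
\end{proof}

\subsection{Lyubashenko's functor}\label{subsec:J}

By a \emph{surface} we mean a boundary connected sum of copies of the one-holed torus $T$ and of discs with one marked point. Marked points are framed, signed, and colored by simple objects. The boundary connected sum is denoted by $\bs$, and the unmarked disc by $D$.

The object $X_\Sigma$ is the tensor product, in order, of one factor for each summand. The factor is $\FF$ for $T$, and $L$ or $L^*$ for a positive or negative point of color $L$. We say that $\Sigma$ is \emph{positive} if all of its points are positive. The surfaces in the introduction are understood to be positive.

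The group $\Gamma(\Sigma)$ consists of the mapping classes that fix the boundary and preserve the framed colored points. Its pure subgroup is denoted by $P\Gamma(\Sigma)$.

A \emph{cobordism} $W\colon\Sigma\to\Sigma'$ is a compact connected oriented $3$-manifold with boundary $-\Sigma\cup(S^1\times I)\cup\Sigma'$. It contains a framed oriented tangle, colored by simple objects, whose ends are the marked points. Cobordisms form a ribbon category under $\bs$. The braiding exchanges two summands, the twist is the Dehn twist about the boundary, and the duality morphisms are bent cylinders. The torus $T$ is self-dual. We call the partial trace in this category the \emph{partial closure}.

The construction of \cite{Ly,KL}, with colored tangles included as in \cite{D1,D2}, assigns to $W$ a morphism $J(W)\colon X_\Sigma\to X_{\Sigma'}$, defined up to a non-zero scalar. We use the following properties, in which equalities hold up to non-zero scalars.

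\begin{enumerate}
\item[(J1)] $J$ is a ribbon functor. On tangles in $D\times I$ it is the Reshetikhin--Turaev functor.
\item[(J2)] A $1$-handle with strands of total color $Y$ along its core is sent to the universal morphism $i_Y\colon Y^*\otimes Y\to\FF$. The Dehn twist about the meridian of this handle is sent to the morphism $t$ with $t\circ i_Y=i_Y\circ(\id\otimes\theta_Y)$.
\item[(J3)] The action of $P\Gamma(\Sigma)$ is defined for arbitrary colors. It is natural in the colors and compatible with cabling.
\item[(J4)] Each $J(W)$ is built from the ribbon structure, the morphisms $i_Y$, the morphisms induced by these on tensor powers of $\FF$, and the integral and cointegral of $\FF$.
\end{enumerate}

For a positive surface $\Sigma$, we define $\cA(\Sigma)$ to be the span of all $J(W)$ with $W\colon\Sigma\to\Sigma$. We define $\cB(\Sigma)$ to be the span of all $J(\varphi)$ with $\varphi\in\Gamma(\Sigma)$.

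\subsection{Monodromy filtrations}

All filtrations are finite and increasing. For a nilpotent operator $N$, let $\sW(N)$ be its monodromy filtration, centered at $0$.

Suppose that $N$ preserves a filtration $\sW$. A filtration $\sM$ is the \emph{monodromy filtration of $N$ relative to $\sW$} if $N\sM_i\subset\sM_{i-2}$ and, for every $j$, the filtration $\sM$ induces on $\Gr^{\sW}_j$ the monodromy filtration of $N$ centered at $j$. Both notions are compatible with duals, tensor products and exterior powers \cite[\S1.6]{De}.

We need the following two results. Let $U$ be the complement of a simple normal crossing divisor in a smooth projective variety. Let $\mathbb V$ be a semisimple complex local system on $U$ with unipotent local monodromy.

\begin{enumerate}
\item[(H1)] Let $N$ be the logarithm of the monodromy around a boundary component. Then $\Gr^{\sW(N)}\mathbb V$ is a semisimple local system on that component, with the other components removed (\cite{Mo2}; for this formulation see \cite[\S9.3]{BBT}).
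\item[(H2)] $\mathbb V$ underlies a tame nilpotent harmonic bundle with trivial parabolic structure \cite{Mo2}. For any such harmonic bundle on a punctured polydisc, with monodromy logarithms $N_0,\dots,N_k$, the filtration $\sW(N_0+\dots+N_k)$ is the monodromy filtration of $N_1+\dots+N_k$ relative to $\sW(N_0)$ \cite{Mo1,Mo2}.
\end{enumerate}

We now translate these statements into our setting. A simple closed curve is \emph{essential} if it is not parallel to the boundary and does not bound a disc with at most one marked point. We freely use the fact that, in characteristic zero, complete reducibility passes to normal subgroups, and passes in both directions between a group and a subgroup of finite index.

\begin{proposition}\label{prop:hodge}
Let $\Theta$ be a positive surface and $S$ a simple $\cB(\Theta)$-module. Let $\gamma_0,\dots,\gamma_k$ $(k\ge0)$ be disjoint, pairwise non-isotopic essential curves, and let $H\subset P\Gamma(\Theta)$ be the subgroup fixing each of them. Let $\nu_i\in\End(S)$ be the logarithm of the unipotent part of the Dehn twist about $\gamma_i$, and put $N_i=\ad\nu_i$.
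\begin{enumerate}
\item[(a)] The graded space of $\End(S)$ for $\sW(\sum_iN_i)$, and that of $S$ for $\sW(\sum_i\nu_i)$, are completely reducible under $H$.
\item[(b)] On $\End(S)$, the filtration $\sW(N_0+\dots+N_k)$ is the monodromy filtration of $N_1+\dots+N_k$ relative to $\sW(N_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Zariski closure of the image of $\Gamma(\Theta)$ in $PGL(S)$ is reductive. Hence $\End(S)$ is a completely reducible linear representation of $P\Gamma(\Theta)$.

The twists about the boundary and about the marked points act on $S$ by scalars. So this representation factors through the orbifold fundamental group of $\mathcal M=\mathcal M_{g,m+1}$, where $g$ is the genus of $\Theta$ and $m$ is the number of its marked points.

After a change of coordinates, any Dehn twist is either the twist about the boundary of a summand or the twist in (J2). Hence all Dehn twists act quasi-unipotently on $\End(S)$.

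Choose a finite \'etale cover $U\to\mathcal M$ that is a smooth variety and whose monodromy group on $\End(S)$ is neat. Every local monodromy at infinity of $U$ has a power that is a product of commuting Dehn twists. It is therefore quasi-unipotent, and so unipotent by neatness.

The curves $\gamma_i$ define a stratum of $\overline{\mathcal M}$, whose local fundamental group contains the image of $H$ with finite index. Blow up this stratum if $k>0$. The resulting divisor has the same local fundamental group, and its meridian is the product of the twists about the $\gamma_i$. Choose a simple normal crossing compactification of $U$ that maps to the blow-up and contains a divisor dominating this one. Applying (H1) gives (a) for $\End(S)$.

We have $\Gr\End(S)=\End(\Gr S)$. Hence the unipotent radical of the Zariski closure of $H$ acts on $\Gr S$ by scalars, and so trivially. This gives (a) for $S$.

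For (b), take a chart of $\overline{\mathcal M}$ at a point of the stratum, and raise each plumbing coordinate to the same sufficiently divisible power. The resulting punctured polydisc lifts to $U$, and (H2) applies to the pull-back of the harmonic bundle.
\end{proof}

\section{Cobordisms and characters}\label{sec:char}

\subsection{The character formula}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:char}
Let $\Sigma$ be a positive surface, $a\in\cA(\Sigma)$, and $P$ a projective object. There are finitely many positive surfaces $\Sigma_j$ and elements $b_j\in\cB(\Sigma\bs\Sigma_j)$ such that
\[
\Tr_P(xa)=\sum_j\Tr_P\bigl((x\otimes\id)\,b_j\bigr)
\qquad\text{for all }x\in\End_\cC(X_\Sigma).
\]
\end{theorem}

We first write $a$ as a partial trace of mapping classes, and then replace the partial trace by ordinary traces.

\subsection{Partial closures}

The next lemma is a relative form of the classical theorems of Alexander on closed braids and open books.

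\begin{lemma}\label{lem:alexander}
The algebra $\cA(\Sigma)$ is spanned by the elements $\ptr_{X_{\Sigma'}}J(\varphi)$, where $\Sigma'$ is positive and $\varphi\in\Gamma(\Sigma\bs\Sigma')$.
\end{lemma}

\begin{proof}
Let $\cA_0(\Sigma)$ be the span of these elements. It is contained in $\cA(\Sigma)$ by (J1). The family $\cA_0$ is closed under partial traces. For $f\in\End_\cC(X\otimes Y')$ we have
\[
\ptr_{Y'}(f)\otimes\id_Y=\ptr_{Y'}\bigl((\id_X\otimes\sigma_{Y',Y})(f\otimes\id_Y)(\id_X\otimes\sigma_{Y',Y}^{-1})\bigr).
\]
Since braidings are mapping classes, it follows that $\cA_0$ is also closed under tensor products and composition.

\emph{Step 1: tangles in $\Sigma\times I$.} Cut the downward parts of the tangle into short arcs. Move each arc horizontally to the boundary of $\Sigma$, giving each arc its own position there. Replace it by a strand that runs up to the top, closes around, and comes up again from the bottom.

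All ends of the tangle point upward, so the result is the partial closure of a framed braid. Such a braid is a mapping class of $\Sigma\bs\Sigma'$, where $\Sigma'$ is a disc with positive points. Thus the tangle acts by an element of $\cA_0(\Sigma)$.

\emph{Step 2: one surgery.} Let $\eta\colon D\to T$ be the solid torus cobordism with meridian $\gamma\subset T$, and let $\eta'\colon T\to D$ be its mirror image. Then $\eta\circ\eta'$ is obtained from $T\times I$ by surgery on $\gamma$ with the surface framing. We claim that $J(\eta\circ\eta')\in\cA_0(T)$.

Regard the second summand of $T\bs T$ as a plumbing of two bands with cores $\alpha$ and $\beta$. Let $\delta$ be a band sum of $\gamma$ and $\alpha$ that cobounds a pair of pants with them. Consider the partial closure of the product of Dehn twists $t_\beta t_\alpha^{-1}t_\delta$ over the second summand. It is obtained from $T\times I$ by surgery on the following link:
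\begin{itemize}
\item two $0$-framed unknots, one encircling each band;
\item the curves $\alpha$ and $\delta$, lying in one level, with opposite framings $\pm1$ relative to the surface;
\item the curve $\beta$, lying in another level.
\end{itemize}
Slide $\delta$ over $\alpha$ across the pair of pants. Afterwards it runs over neither band, and the two unknots are $0$-framed meridians of $\alpha$ and of $\beta$. Cancelling these two pairs leaves $\gamma$ with the surface framing. This proves the claim.

\emph{Step 3: the general case.} A cobordism $W\colon\Sigma\to\Sigma$ has a handle decomposition with $k$ one-handles, $k$ two-handles and no other handles. By general position, the tangle misses the cores of the former and the cocores of the latter. Hence
\[
W=(\id\bs\eta'^{\,\bs k})\circ W'\circ(\id\bs\eta^{\bs k}),
\]
where $W'$ is the composite of a mapping class of $\Sigma\bs T^{\bs k}$ and a tangle in a cylinder. Up to a scalar,
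\[
J(W)=\ptr_{\FF^{\otimes k}}\bigl(J(W')\circ(\id\otimes J(\eta\circ\eta')^{\otimes k})\bigr).
\]
This belongs to $\cA_0(\Sigma)$ by Steps 1 and 2.
\end{proof}

\subsection{Partial traces as ordinary traces}

In the semisimple case, the following lemma reflects the familiar expansion of a Markov trace into characters. In general, the categorical trace vanishes on projective objects, and a different argument is needed.

\begin{lemma}\label{lem:recurrence}
Let $Y\in\cC$, and let $P$ be projective. Put
\[
\beta_j=\sigma_1\cdots\sigma_{j-1}\circ(\id\otimes\theta_Y)\in\End_\cC(Y^{\otimes j}),
\]
where $\sigma_i$ is the braiding of the $i$-th and $(i+1)$-th factors. There are $c_1,\dots,c_s\in\CC$ such that
\[
\Tr_P(\ptr_Yf)=\sum_{j=1}^sc_j\,\Tr_P\bigl((f\otimes\id_{Y^{\otimes(j-1)}})(\id_X\otimes\beta_j)\bigr)
\]
for all $X\in\cC$ and $f\in\End_\cC(X\otimes Y)$.
\end{lemma}

\begin{proof}
Let $R$ be a projective object, and let
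\[
\mu_X\colon\Hom_\cC(R\otimes Y,X\otimes Y)\to\Hom_\cC(R,X)
\]
be a transformation natural in $X$. For $f\in\End_\cC(X\otimes Y)$, define $\lambda_X(f)$ to be the trace of the operator
\[
v\mapsto\mu_X\bigl(f\circ(v\otimes\id_Y)\bigr)\qquad\text{on }\Hom_\cC(R,X).
\]
The families $\lambda=(\lambda_X)_X$ obtained in this way form a vector space $\Lambda$.

If $R$ is a direct sum, only the diagonal components of $\mu$ contribute to the trace. So $\Lambda$ is spanned by the families with $R$ indecomposable. For a fixed $R$, the possible $\mu$ form a finite-dimensional space by the Yoneda lemma. Hence $\dim\Lambda<\infty$.

By the naturality of $\mu$ and the cyclicity of the trace, every $\lambda\in\Lambda$ satisfies
\begin{equation}\label{eq:cyclic}
\lambda_X\bigl((g\otimes\id_Y)\,h\bigr)=\lambda_{X'}\bigl(h\,(g\otimes\id_Y)\bigr)
\end{equation}
for $g\colon X'\to X$ and $h\colon X\otimes Y\to X'\otimes Y$.

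We define an operator $\rho$ by
\[
(\rho\lambda)_X(f)=\lambda_{X\otimes Y}\bigl((f\otimes\id_Y)(\id_X\otimes\sigma_{Y,Y})\bigr).
\]
We check that $\rho\lambda\in\Lambda$. The object $R'=R\otimes{}^*Y$ is projective. A morphism $v\colon R'\to X$ corresponds by adjunction to $w=(v\otimes\id_Y)(\id_R\otimes\mathrm{coev})\colon R\to X\otimes Y$. We have
\[
(f\otimes\id_Y)(\id_X\otimes\sigma_{Y,Y})(w\otimes\id_Y)=\bigl((f\circ(v\otimes\id_Y))\otimes\id_Y\bigr)\circ\kappa,
\]
where $\kappa=(\id_{R'}\otimes\sigma_{Y,Y})(\id_R\otimes\mathrm{coev}\otimes\id_Y)$. So $\rho\lambda$ is the family attached to $R'$ and to the transformation sending $g$ to the adjoint of $\mu_{X\otimes Y}((g\otimes\id_Y)\kappa)$.

Next we show that $\rho$ is injective. Suppose that $\rho\lambda=0$. Let $g\colon X\to X\otimes Y^*\otimes Y$ be arbitrary, and put $h=\id_X\otimes\mathrm{ev}_Y$. By \eqref{eq:cyclic},
\[
0=(\rho\lambda)_{X\otimes Y^*}(gh)=\lambda_X\bigl((h\otimes\id_Y)(\id\otimes\sigma_{Y,Y})(g\otimes\id_Y)\bigr).
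\]
The naturality of the braiding gives
\[
(\mathrm{ev}_Y\otimes\id_Y)(\id_{Y^*}\otimes\sigma_{Y,Y})=(\id_Y\otimes\mathrm{ev}_Y)(\sigma_{Y,Y^*}^{-1}\otimes\id_Y).
\]
So the argument of $\lambda_X$ above is the adjoint of $(\id_X\otimes\sigma_{Y,Y^*}^{-1})\,g$. As $g$ varies, it runs over all of $\End_\cC(X\otimes Y)$. Thus $\lambda=0$.

Therefore $\rho$ is invertible on $\Lambda$. By the Cayley--Hamilton theorem, $\id_\Lambda=\sum_{j=1}^sc_j\rho^j$ for some scalars $c_j$. Apply this identity to $\lambda(f)=\Tr_P(\ptr_Yf)$, which is the family attached to $R=P$ and $\mu=\ptr_Y$. Since $\ptr_Y(\sigma_{Y,Y})=\theta_Y$, we have
\[
(\rho^j\lambda)_X(f)=\Tr_P\bigl((f\otimes\id)(\id_X\otimes\beta_j)\bigr)\qquad(j\ge1),
\]
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:char}}

By Lemma~\ref{lem:alexander}, we may assume that $a=\ptr_YJ(\varphi)$ with $Y=X_{\Sigma'}$. Then $xa=\ptr_Y((x\otimes\id_Y)J(\varphi))$. By (J1), $\beta_j\in\cB(\Sigma'^{\,\bs j})$. Lemma~\ref{lem:recurrence} now gives the formula, with $\Sigma_j=\Sigma'^{\,\bs j}$ and $b_j=c_j(J(\varphi)\otimes\id)(\id\otimes\beta_j)$. \qed

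\section{The radical of the mapping class group algebra}\label{sec:radical}

\subsection{Relative monodromy filtrations on subspaces}

We shall work with a subspace of a limit structure that is stable under monodromy, but is not known to be compatible with the Hodge-theoretic data. The following lemma shows that this does not matter.

\begin{lemma}\label{lem:strict}
Let $E$ be a finite-dimensional vector space with a filtration $\sW$ such that $\sW_{-s-1}=0$. Let $N$ be a nilpotent operator preserving $\sW$, and suppose that it has a relative monodromy filtration $\sM$. Let $B\subset E$ be an $N$-stable subspace such that $\Gr^{\sW}_jB$ is a direct summand of the $\CC[N]$-module $\Gr_j^{\sW}E$ for every $j$. Then
\[
\sM_{-s-1}\cap B\subset N(B).
\]
\end{lemma}

\begin{proof}
For a filtration $\mathsf F$, put $\deg\mathsf F=\sum_ii\dim\Gr_i^{\mathsf F}$. The space $\Gr_j^{\sW}B$ carries two filtrations:
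\begin{itemize}
\item the filtration $\sM^j$, obtained by restriction from $\Gr^{\sW}_jE$;
\item the filtration $\widetilde\sM^j$, whose $i$-th term is the image of $\sM_i\cap\sW_j\cap B$.
\end{itemize}
By the assumption on direct summands, $\sM^j$ is the monodromy filtration centered at $j$. Thus $\deg\sM^j=j\dim\Gr^{\sW}_jB$. Since $\widetilde\sM^j_i\subset\sM^j_i$ for all $i$, we get
\begin{equation}\label{eq:deg}
\deg(\sM|_B)=\sum_j\deg\widetilde\sM^j\ \ge\ \sum_j\deg\sM^j=\deg(\sW|_B).
\end{equation}
Equality holds only if $\widetilde\sM^j=\sM^j$ for all $j$.

For any relative monodromy filtration, we have $\ker N\cap\sW_w\subset\sM_w$. Indeed, for $i>j$ the map $N\colon\Gr^{\sM}_i\Gr^{\sW}_j\to\Gr^{\sM}_{i-2}\Gr^{\sW}_j$ is injective. Hence $N$ is injective on $\sW_w\Gr_i^{\sM}$ whenever $i>w$.

Apply this to the line $\bigwedge^{\dim B}B\subset\bigwedge^{\dim B}E$, which is killed by $N$. Its levels in the two filtrations are $\deg(\sW|_B)$ and $\deg(\sM|_B)$. We obtain $\deg(\sM|_B)\le\deg(\sW|_B)$. So \eqref{eq:deg} is an equality, and $\widetilde\sM^j=\sM^j$ for all $j$.

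Now let $x\in\sM_{-s-1}\cap\sW_j\cap B$ with $j\ge-s$. Since $-s-1<j$, we have $\sM^j_{-s-1}=N\sM^j_{-s+1}$. Hence there is $y\in\sM_{-s+1}\cap\sW_j\cap B$ such that
\[
x-Ny\in\sM_{-s-1}\cap\sW_{j-1}\cap B.
\]
Repeating this until we reach $\sW_{-s-1}=0$, we conclude that $x\in N(B)$.
\end{proof}

\subsection{Tensor powers}

\begin{proposition}\label{prop:power}
Put $k=2d+2$. For $u\in\rad\cB(\Sigma)$, $a\in\cA(\Sigma)$ and every projective object $P$, we have
\[
\Tr_P\bigl((ua)^{\otimes k}\bigr)=0.
\]
\end{proposition}

\begin{proof}
If $\Sigma$ is a disc with at most one marked point, then $\cB(\Sigma)=\CC$ and there is nothing to prove. We exclude this case.

Put $\Pi=\Sigma^{\bs k}$, and consider the functional
\[
\phi\colon\cB(\Pi)\to\CC,\qquad\phi(x)=\Tr_P(x\,a^{\otimes k}).
\]
We have to show that $\phi(u^{\otimes k})=0$.

For $1\le i\le k$, let $u_i$ and $\nu_i$ denote $u$ and $\nu_{X_\Sigma}$ acting on the $i$-th factor of $X_\Pi=X_\Sigma^{\otimes k}$. Put $\nu_0=\nu_{X_\Pi}$ and $\xi=\nu_1+\dots+\nu_k$. All of these elements lie in $\cB(\Pi)$. By the naturality of $\nu$, the element $\xi$ commutes with $a^{\otimes k}$. Hence
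\begin{equation}\label{eq:commutator}
\phi([\xi,x])=0\qquad(x\in\cB(\Pi)).
\end{equation}

\emph{Step 1: passage to simple modules.} Apply Theorem~\ref{thm:char} to $a^{\otimes k}\in\cA(\Pi)$. We get
\[
\phi(x)=\sum_j\Tr_P\bigl((x\otimes\id)b_j\bigr),\qquad b_j\in\cB(\Theta_j),\quad\Theta_j=\Pi\bs\Sigma_j.
\]
By adding a point colored by the unit object, we may assume that no $\Sigma_j$ is the unmarked disc.

Let $\mathcal S$ be the list of the composition factors of all the $\cB(\Theta_j)$-modules $\Hom_\cC(P,X_{\Theta_j})$. Put
\[
E=\bigoplus_{S\in\mathcal S}\End(S),
\]
and let $B\subset E$ be the image of $\cB(\Pi)$. A trace is the sum of the traces on the composition factors. Therefore $\phi$ factors through $B$.

\emph{Step 2: the filtrations.} In each $\Theta_j$, let $\gamma_0$ be the curve bounding $\Pi$, and let $\gamma_i$ be the curve bounding the $i$-th copy of $\Sigma$. These curves are disjoint, essential and pairwise non-isotopic. By (J1), the logarithm of the unipotent part of the twist about $\gamma_i$ is $\nu_i$. On $E$, we put
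\[
N=\ad\xi,\qquad\sW=\sW(\ad\nu_0),\qquad\sM=\sW(\ad\nu_0+N).
\]
Since $\nu_0^{d+1}=0$, we have $(\ad\nu_0)^{2d+1}=0$, and so $\sW_{-2d-1}=0$. Note that this bound does not depend on $k$. By Proposition~\ref{prop:hodge}(b), $\sM$ is the monodromy filtration of $N$ relative to $\sW$.

The group $P\Gamma(\Pi)$ is normal in the stabilizer of $\gamma_0$. By Proposition~\ref{prop:hodge}(a) for the single curve $\gamma_0$, it acts completely reducibly on $\Gr^{\sW}E$. The subspace $B$ is stable under this group. So each $\Gr_j^{\sW}B$ has a $P\Gamma(\Pi)$-stable complement in $\Gr_j^{\sW}E$.

The operator $N$ is a sum of polynomials in the twists about $\gamma_1,\dots,\gamma_k$, which belong to $P\Gamma(\Pi)$. Hence this complement is $N$-stable. Lemma~\ref{lem:strict} yields
\begin{equation}\label{eq:inclusion}
\sM_{-2d-1}\cap B\subset[\xi,B].
\end{equation}

\emph{Step 3: the weight of $u^{\otimes k}$.} Let $S\in\mathcal S$, and filter it by $\sW(\nu_0+\xi)$. The group $\Gamma(\Sigma)$ of the $i$-th copy of $\Sigma$ preserves this filtration. Its pure subgroup is normal in the stabilizer of $\gamma_0,\dots,\gamma_k$.

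By Proposition~\ref{prop:hodge}(a), $\Gr S$ is therefore a semisimple module over the $i$-th copy of $\cB(\Sigma)$. So $u_i$ acts on $\Gr S$ as zero; that is, $u_i$ lowers the filtration of $S$ by at least one.

The filtration $\sM$ on $\End(S)$ is the one induced from $S$. Hence the image of $u^{\otimes k}=u_1\cdots u_k$ in $E$ lies in $\sM_{-k}\cap B$. By \eqref{eq:inclusion}, it lies in $[\xi,B]$. By Step 1 and \eqref{eq:commutator}, we obtain $\phi(u^{\otimes k})=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $u\in\rad\cB(\Sigma)$. For every $a\in\cA(\Sigma)$, Lemma~\ref{lem:tau} and Proposition~\ref{prop:power} give
\[
\tau(ua)^k=\tau\bigl((ua)^{\otimes k}\bigr)=0.
\]
Replacing $a$ by $a(ua)^{j-1}$, we find that $\tau((ua)^j)=0$ for all $j\ge1$. By Lemma~\ref{lem:tau}, $ua$ is nilpotent. So the right ideal $u\cA(\Sigma)$ consists of nilpotent elements, and $u\in\rad\cA(\Sigma)$.

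The second formulation is equivalent to the first, because a module over a finite-dimensional algebra is semisimple exactly when the radical annihilates it. \qed

\begin{remark}
Non-degeneracy was needed only to define $J$ on handles. Suppose that all surfaces are discs and all cobordisms are tangles in $D\times I$. Then only Step 1 of Lemma~\ref{lem:alexander} is required, and the proof applies to every ribbon finite tensor category over $\CC$. Thus, in any such category, the braid group acts completely reducibly on every simple module over the algebra of tangles with upward ends.
\end{remark}

\subsection{The universal construction}

Let $L$ be a simple object, and let $D_L$ be the disc with one positive point of color $L$. Let $\Sigma=D_L\bs T^{\bs g}$. We denote by
\[
V^{\mathrm{in}}\subset\Hom_\cC(L,X_\Sigma)\qquad\text{and}\qquad V^{\mathrm{out}}\subset\Hom_\cC(X_\Sigma,L)
\]
the subspaces spanned by cobordisms. Composition pairs them into $\End_\cC(L)=\CC$. Let $V_L(\Sigma)$ be the quotient of $V^{\mathrm{in}}$ by the kernel of this pairing.

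This is the state space given by the universal construction of \cite{BHMV}, applied to the invariant of links in $3$-manifolds that is computed by cutting a component of color $L$. If $L$ is the unit object, this invariant is Lyubashenko's. If $L$ is projective, it is proportional to the renormalized invariant of \cite{D1}.

\begin{corollary}\label{cor:universal}
For every modular category, every simple object $L$ and every $g$, the projective representation of $\Gamma(\Sigma)$ on $V_L(\Sigma)$ is completely reducible.
\end{corollary}

\begin{proof}
The algebra $\cA(\Sigma)$ acts on $V_L(\Sigma)$. It contains $v\circ w$ for all $v\in V^{\mathrm{in}}$ and $w\in V^{\mathrm{out}}$, and these elements span $\End(V_L(\Sigma))$. So $V_L(\Sigma)$ is zero or a simple $\cA(\Sigma)$-module, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Small quantum groups}\label{sec:quantum}

\subsection{Standard facts}

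Let $\mathfrak g$ and $q$ be as in Theorem~\ref{thm:quantum}. We write $\mathfrak u=u_q(\mathfrak g)$, and $U$ for Lusztig's quantum group with divided powers. All $U$-modules are finite-dimensional and of type $1$. Let $V$ be the vector representation.

The category $\cC=\Rep(\mathfrak u)$ is modular; see \cite{Ly} and \cite[Section 6]{Sh}. The restriction functor $\Rep(U)\to\cC$ is a ribbon functor. We use the following facts.

\begin{enumerate}
\item[(U1)] The subalgebra $\mathfrak u$ is normal in $U$, with quotient the enveloping algebra of $\mathfrak g$. For $U$-modules $M$ and $M'$, the space $\Hom_{\mathfrak u}(M,M')$ is a $\mathfrak g$-module whose invariants are $\Hom_U(M,M')$. Every simple $\mathfrak u$-module is the restriction of a $U$-module \cite{Lu,AG}.
\item[(U2)] The $\mathfrak u$-module $\St$ is self-dual, simple and projective. For every $\mathfrak g$-module $E$, with Frobenius pull-back $E^{[1]}$, the module $\St\otimes E^{[1]}$ is projective and injective in $\Rep(U)$ \cite{APW}.
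\item[(U3)] For every $m$, the algebra $\End_U(V^{\otimes m})$ is spanned by braids. See \cite{DPS} for type $A$. For type $C$, see \cite{Hu}; the Birman--Murakami--Wenzl algebra is generated by braids because $q\ne q^{-1}$.
\end{enumerate}

In types $A$ and $C$, every Weyl character occurs in a tensor power of $V$. So every simple $\mathfrak u$-module $L$ is a composition factor of some $V^{\otimes m}$ with $m\ge2$. In particular, $\St$ is a direct summand of such a power.

The projective cover of $L$ is a summand of $\St\otimes\St\otimes L$, and tensoring with $\St$ splits every exact sequence. Hence
\[
Y=\bigoplus_{m\le m_0}V^{\otimes m}
\]
has a projective generator of $\cC$ as a direct summand when $m_0$ is large. We fix such a $Y$. Then $i_Y\colon Y^*\otimes Y\to\FF$ is an epimorphism.

\subsection{The image of the cobordism algebra}

\begin{lemma}\label{lem:image}
Let $\Sigma$ be a positive surface all of whose points have color $V$. Then $E=\Hom_{\mathfrak u}(\St,X_\Sigma)$ is a $\mathfrak g$-module, and the image of $\cA(\Sigma)$ in $\End(E)$ is $\End_{\mathfrak g}(E)$.
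\end{lemma}

\begin{proof}
The coend $\FF$ is $\mathfrak u^*$ with the coadjoint action. Since $\mathfrak u$ is normal, this action extends to $U$ in such a way that $i_Z$ is $U$-linear for every $U$-module $Z$. The morphisms induced on tensor powers of $\FF$ by the ribbon structure are then $U$-linear.

The integral and the cointegral span one-dimensional $\mathfrak g$-submodules of $\Hom_{\mathfrak u}(\mathbf 1,\FF)$ and $\Hom_{\mathfrak u}(\FF,\mathbf 1)$. As $\mathfrak g$ is semisimple, they are $U$-linear too. By (J4), every $J(W)$ is $U$-linear. So $E$ is a $\mathfrak g$-module, and $\cA(\Sigma)$ maps into $\End_{\mathfrak g}(E)$.

Conversely, let $f_0\in\End_{\mathfrak g}(E)$. The evaluation map $\St\otimes E^{[1]}\to X_\Sigma$ is an injective $U$-linear map, and it splits by (U2). So $f_0$ is induced by some $f\in\End_U(X_\Sigma)$ that factors through the projective-injective module $\St\otimes E^{[1]}$.

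Write $X_\Sigma=V^{\otimes m}\otimes\FF^{\otimes g}$, and put $Z=V^{\otimes m}\otimes(Y^*\otimes Y)^{\otimes g}$. By (J2), the components of the epimorphism
\[
\pi=\id\otimes i_Y^{\otimes g}\colon Z\to X_\Sigma
\]
are values of $J$. Dualizing $i_Y$ and using the self-duality of $T$, we also get a monomorphism $\iota\colon X_\Sigma\to Z$ whose components are values of $J$. Both $\pi$ and $\iota$ are $U$-linear. By projectivity and injectivity,
\[
f=\pi f'\iota\qquad\text{for some }f'\in\End_U(Z).
\]

Each component of $f'$ is a $U$-linear map between two words in $V$ and $V^*$. In each word, the number of letters $V$ exceeds the number of letters $V^*$ by $m$. Bending and braiding strands therefore identifies the space of such maps with $\End_U(V^{\otimes m'})$ for some $m'$. By (U3), each component of $f'$ is a linear combination of oriented tangles colored by $V$.

Thus $f$ is a linear combination of values of $J$ on cobordisms from $\Sigma$ to $\Sigma$, and $f\in\cA(\Sigma)$.
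\end{proof}

\subsection{Proof of Theorem~\ref{thm:quantum}}

We use induction on the number of marked points whose color is not $V$.

Suppose that there are none. The algebra $\End_{\mathfrak g}(E)$ is semisimple by Weyl's theorem. By Lemma~\ref{lem:image}, $E=\Hom_{\mathfrak u}(\St,X_\Sigma)$ is a semisimple $\cA(\Sigma)$-module, and Theorem~\ref{thm:main} gives the result.

In the inductive step we may assume that $X_\Sigma=L\otimes X'$ with $L\ne V$, and that $\Sigma$ is not a disc with one point. Choose $m\ge2$ such that $L$ is a composition factor of $V^{\otimes m}$.

Let $\Sigma^+$ be obtained from $\Sigma$ by replacing the point of color $L$ with a disc containing $m$ points of color $V$. Let $\gamma$ be the boundary of this disc; it is essential. By induction,
\[
E^+=\Hom_{\mathfrak u}(\St,V^{\otimes m}\otimes X')
\]
is a semisimple $\cB(\Sigma^+)$-module.

Filter $V^{\otimes m}$ by the monodromy filtration of $\nu$. The functor $\Hom_{\mathfrak u}(\St,-\otimes X')$ is exact. So the monodromy filtration of the twist about $\gamma$ on $E^+$ has graded pieces
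\[
\Gr_jE^+=\Hom_{\mathfrak u}(\St,\Gr_j(V^{\otimes m})\otimes X').
\]
Cabling maps $P\Gamma(\Sigma)$ onto a normal subgroup of the stabilizer of $\gamma$ in $P\Gamma(\Sigma^+)$. By Proposition~\ref{prop:hodge}(a), applied to each simple summand of $E^+$, the space $\Gr_jE^+$ is completely reducible under $P\Gamma(\Sigma)$.

For some $j$, the module $L$ is a subquotient of $\Gr_j(V^{\otimes m})$. By (J3), $\Hom_{\mathfrak u}(\St,X_\Sigma)$ is then a subquotient of $\Gr_jE^+$ as a projective representation of $P\Gamma(\Sigma)$. It is therefore completely reducible under $P\Gamma(\Sigma)$, and hence under $\Gamma(\Sigma)$. \qed

\begin{remark}\label{rem:example}
Let $\mathfrak g=\mathfrak{sl}_2$. The module $P=\St\otimes V$ is indecomposable and projective, its endomorphism algebra is two-dimensional, and $\theta_P$ is not a scalar. So the pure braid group on two strands acts on $\Hom_{\mathfrak u}(P,\St\otimes V)$ through a Jordan block. Thus Theorem~\ref{thm:quantum} fails if $\St$ is replaced by an arbitrary projective module.

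The same Jordan block describes a Dehn twist on $\Hom_{\mathfrak u}(\St,\St\otimes V\otimes V)$, which is completely reducible by Theorem~\ref{thm:quantum}. So the complete reducibility proved here is not explained by unitarity.
\end{remark}

\end{document}
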